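\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Degenerate parabolic equations]{A short proof of the $L_p$-estimates for
degenerate parabolic equations in divergence form on the upper half space}
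\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong, Phan, and Tran on the Dirichlet
problem in $(-\infty,T)\times\bR^d_+$ for divergence form parabolic equations whose
diffusion is comparable to $x_d^\alpha$, $\alpha\in(0,2)$, and whose coefficients
have small partial mean oscillations. The boundary is treated by one test function
and Hardy's inequality, which bound $u/x_d$ in $L_p$. The gradient is then estimated
on dyadic strips, where the equation is uniformly parabolic. No boundary H\"older
estimate is needed, and the zeroth-order coefficient may be merely measurable.
The version with Muckenhoupt weights is deduced from the unweighted one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Fix $d\ge1$, $\alpha\in(0,2)$, $\nu\in(0,1)$, and $T\in(-\infty,\infty]$. Put
$\bR^d_+=\bR^{d-1}\times(0,\infty)$, $\Omega_T=(-\infty,T)\times\bR^d_+$, and
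$\Omega=\Omega_\infty$. Points are written $z=(t,x)=(z',x_d)$, where $z'=(t,x')$.
We are given a measurable real matrix $a=(a_{ij}(z))$, not necessarily symmetric, with
\begin{equation}\label{ell}
a_{ij}\xi_i\xi_j\ge\nu|\xi|^2\quad(\xi\in\bR^d),\qquad |a_{ij}|\le\nu^{-1},
\end{equation}
and measurable functions $c_0(z)$ and $\mu(x_d)$ with
\begin{equation}\label{cmu}
\nu\le c_0\le\nu^{-1},\qquad \nu x_d^\alpha\le\mu(x_d)\le\nu^{-1}x_d^\alpha .
\end{equation}
For $\lambda>0$, consider the problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
u_t+\lambda c_0u-\mu D_i(a_{ij}D_ju)&=\mu D_iF_i+f&&\text{in }\Omega_T,\\
u&=0&&\text{on }\{x_d=0\}.
\end{aligned}\right.
\end{equation}
Dong, Phan, and Tran \cite{DPT} proved that if the coefficients have small mean
oscillations in $z'$ and $\lambda$ is large, then \eqref{eq} is uniquely solvable and
\[
\|Du\|_{L_p(\Omega_T)}+\sqrt\lambda\|x_d^{-\alpha/2}u\|_{L_p(\Omega_T)}
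\le N\big(\|F\|_{L_p(\Omega_T)}+\|g\|_{L_p(\Omega_T)}\big).
\]
Here $p\in(1,\infty)$ is arbitrary, and
\begin{equation}\label{g}
f=f_1+f_2,\qquad g=x_d^{1-\alpha}|f_1|+\lambda^{-1/2}x_d^{-\alpha/2}|f_2|.
\end{equation}
Our purpose is to give a simpler proof of this result, which is Theorem \ref{main}
below. We also derive from it the weighted result of \cite{DPT}
(Theorem \ref{weighted}).

\subsection{Related literature}
The case $\mu=x_d$ was first considered by Phan and Tran \cite{PT}. The proof of the
general case in \cite{DPT} starts from coefficients depending only on $x_d$. For
these, H\"older estimates of $D_{x'}u$, $a_{dj}D_ju$, and $x_d^{-\alpha/2}u$ are proved up
to the boundary, by a bootstrap in weighted Sobolev spaces. They are turned into mean
oscillation estimates, to which a Fefferman--Stein theorem for an adapted filtration
is applied. We know of no other proof in this generality. The nondivergence form
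theory in \cite{DPT2} also rests on boundary H\"older estimates. Fang and Phan
\cite{FP} treat a Muckenhoupt weight in front of $u_t$ by compactness and a level set
argument.

We follow a different scheme, in which $u$ is estimated by Hardy's inequality and its
derivatives by localization. It goes back to Krylov's work \cite{Kr} on the heat
equation. The closest use of it is by Dong and Ryu \cite{DR} for $\alpha=2$. In that
case no boundary condition is imposed, and $\sqrt\lambda x_d^{-\alpha/2}u$ is a
multiple of $u/x_d$. For $\alpha<2$ this term does not control $u/x_d$ near the
boundary, however large $\lambda$ is.

Several devices used below are also known. Dividing by a positive solution is the
classical ground state substitution; Seo \cite{Seo} combines superharmonic functions
with Hardy's inequality to obtain weighted $L_p$-estimates in rough domains. The
primitive of $1/a_{dd}$ serves as a change of variables in \cite{DK10}. Cutoff
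functions that vary slowly in $\log x_d$ come from Kim and Krylov \cite{KK}; see also
\cite{DK15}, which treats nondegenerate equations with partially measurable
coefficients.

\subsection{Ideas of the proof}
Let $p\ge2$. On each strip $\{x_d\sim R\}$ the equation is uniformly parabolic after
time is rescaled. Summing the known estimates over the strips leaves only
$\|u/x_d\|_{L_p}$ to be bounded.

If $\bar a$ depends only on $x_d$, then $h=\int_0^{x_d}\bar a_{dd}^{-1}$ is
comparable to $x_d$, and $v=u/h$ satisfies
\begin{equation}\label{idea}
\int_{\bR^d_+}\bar a_{ij}D_ju\,D_i\big(h|v|^{p-2}v\big)\,dx
=(p-1)\int_{\bR^d_+}h^2|v|^{p-2}\bar a_{ij}D_ivD_jv\,dx .
\end{equation}
By Hardy's inequality, the right-hand side controls $\int|v|^p\,dx$. With this test
function, the terms containing $u_t$ and $\lambda u$ have the good sign whatever $\mu$
and $c_0$ are. The computation survives a small mean oscillation of $a$ as long as $u$
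is supported on a bounded number of dyadic scales. Logarithmic cutoffs then remove the
restriction on the support, and duality gives $p<2$. This argument replaces the
boundary H\"older estimates, the mean oscillation estimates, and the filtration in
\cite{DPT}.

Apart from textbook facts, the proof of Theorem \ref{main} quotes one result: the
$L_p$-estimate of Dong and Kim \cite{DK11} for uniformly parabolic equations in the
whole space. That result is proved with sharp functions, but it involves no boundary,
degeneracy, or weight. The interior estimates in \cite{DPT} are drawn from the same
paper. For Theorem \ref{weighted} we also use general results on $A_p$ weights. Our
test function is specific to scalar equations, so the extension to systems mentioned
in \cite{DPT} is not addressed.

\subsection*{Organization of the paper}
Section \ref{s2} contains the definitions and the statements. In Section \ref{s3} we
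reduce the a priori estimate to a bound for $u/x_d$, which is proved in Section
\ref{s4}. Section \ref{s5} completes the proofs of the two theorems.

\section{Weak solutions and main results}\label{s2}

\subsection{Function spaces and weak solutions}
Let $p\in(1,\infty)$, $p'=p/(p-1)$, and let $w$ be a weight. The space
$L_p(\Omega_T,w)$ is taken with respect to $w\,dz$. Let $\sW^1_p(\Omega_T,w)$ be the
closure, in the norm
\[
\|x_d^{-\alpha/2}u\|_{L_p(\Omega_T,w)}+\|Du\|_{L_p(\Omega_T,w)},
\]
of the restrictions to $\Omega_T$ of functions in $C_0^\infty(\Omega)$. The space
$\sH^1_p(\Omega_T,w)$ consists of those $u\in\sW^1_p(\Omega_T,w)$ for which
$u_t=\mu D_iG_i+g_1+g_2$ with $G$, $x_d^{1-\alpha}g_1$, and $x_d^{-\alpha/2}g_2$ in
$L_p(\Omega_T,w)$. The weight is omitted when $w\equiv1$.

\begin{definition}
A function $u\in\sH^1_p(\Omega_T,w)$ is a weak solution of \eqref{eq} if, for all
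$\varphi\in C_0^\infty(\Omega_T)$,
\[
\int_{\Omega_T}\Big(\mu^{-1}(-u\varphi_t+\lambda c_0u\varphi)
+(a_{ij}D_ju+F_i)D_i\varphi\Big)\,dz=\int_{\Omega_T}\mu^{-1}f\varphi\,dz .
\]
\end{definition}

\subsection{Cylinders and partial mean oscillations}
Write $B_r^+(x)=B_r(x)\cap\bR^d_+$ and $(f)_E=\fint_Ef$. As in \cite{DPT}, for
$z\in\overline\Omega$ and $\rho>0$ let
\[
r(\rho,x_d)=\max\{\rho,x_d\}^{\alpha/2}\rho^{1-\alpha/2},\qquad
Q_\rho^+(z)=(t-\rho^{2-\alpha},t)\times B^+_{r(\rho,x_d)}(x).
\]
The constant $[w]_{A_p}$ is the supremum of $(w)_Q\,(w^{-1/(p-1)})_Q^{p-1}$ over all
these cylinders $Q$.

\begin{assumption}[$\rho_0,\delta$]\label{osc}
For each $Q=Q_\rho^+(z)$ with $z\in\overline{\Omega}_T$ and $\rho<\rho_0$, there is a
measurable matrix $\bar a$, depending only on the last variable and satisfying
\eqref{ell}, such that $\max_{i,j}(|a_{ij}-\bar a_{ij}|)_Q\le\delta$.
\end{assumption}

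\subsection{Main results}
Conditions \eqref{ell} and \eqref{cmu} are assumed throughout.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$. There are positive constants $\delta$, $\lambda_0$, and $N$,
depending only on $d,\nu,\alpha,p$, with the following property. Suppose that
Assumption \ref{osc} $(\rho_0,\delta)$ holds for some $\rho_0>0$ and that
$\lambda\ge\lambda_0\rho_0^{\alpha-2}$. If $F,g\in L_p(\Omega_T)$, with $g$ as in
\eqref{g}, then \eqref{eq} has a unique weak solution $u\in\sH^1_p(\Omega_T)$, and
\begin{equation}\label{est}
\|Du\|_{L_p(\Omega_T)}+\sqrt\lambda\|x_d^{-\alpha/2}u\|_{L_p(\Omega_T)}
\le N\big(\|F\|_{L_p(\Omega_T)}+\|g\|_{L_p(\Omega_T)}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{weighted}
Let $p\in(1,\infty)$ and let $w$ be a weight on $\Omega$ with $[w]_{A_p}\le M$. Then
Theorem \ref{main} holds with $L_p(\Omega_T,w)$ and $\sH^1_p(\Omega_T,w)$ in place of
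$L_p(\Omega_T)$ and $\sH^1_p(\Omega_T)$, and with $\delta,\lambda_0,N$ depending also
on $M$.
\end{theorem}

\begin{remark}
These are Theorems 2.3 and 2.4 of \cite{DPT}, except that there $c_0$ is also required
to have small partial mean oscillations.
\end{remark}

\section{Preliminary analysis and interior estimates}\label{s3}

Unless stated otherwise, $N$ depends only on $d,\nu,\alpha,p$, and $\|\cdot\|_p$ is the
$L_p$ norm on the domain of the equation. If $T<\infty$, we extend $a$ and $c_0$ evenly
across $t=T$. A cylinder that crosses $t=T$ folds into the cylinder of the same size
with top at $T$. So, after doubling $\delta$, we may suppose that Assumption \ref{osc}
holds on all of $\Omega$.

\subsection{A reformulation}\label{reform}
Set
\[
m=x_d^{-1}+\sqrt\lambda\,x_d^{-\alpha/2},\qquad \cD u=(mu,Du),\qquad
X_p(\Omega_T)=\{u:\cD u\in L_p(\Omega_T)\},
\]
with the norm $\|\cD u\|_p$. Then $X_p(\Omega_T)=\sW^1_p(\Omega_T)$. Indeed, Hardy's
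inequality gives $\sW^1_p\subset X_p$. Conversely, let $\chi\in C_0^\infty(\bR)$ equal
$1$ near $0$. The cutoffs $\chi(t/k)\chi(|x|/k)(1-\chi(kx_d))$ have spatial gradients
that are bounded by $N/x_d$ and tend to zero pointwise as $k\to\infty$. Cutting off and
mollifying therefore shows that the restrictions of $C_0^\infty(\Omega)$ are dense in
$X_p(\Omega_T)$.

Dividing \eqref{eq} by $\mu$, we obtain the equation in distributions
\begin{equation}\label{P}
Pu:=\mu^{-1}(u_t+\lambda c_0u)-D_i(a_{ij}D_ju)=D_iF_i+mF_0,
\end{equation}
where $\mu^{-1}u_t$ means $(\mu^{-1}u)_t$, and $F_0=f/(\mu m)$ satisfies
$|F_0|\le g/\nu$. We write $\bF=(F_0,F)$. Every $F_0$ arises in this way, from
$f_1=\mu x_d^{-1}F_0$ and $f_2=\mu\sqrt\lambda x_d^{-\alpha/2}F_0$. A solution in
$\sW^1_p$ belongs to $\sH^1_p$ by the equation. Thus Theorem \ref{main} says precisely
that, for each $\bF\in L_p(\Omega_T)$, equation \eqref{P} has a unique solution in
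$X_p(\Omega_T)$, and that
\begin{equation}\label{goal}
\|\cD u\|_p\le N\|\bF\|_p .
\end{equation}

If $u$ solves \eqref{P} and $\zeta$ is locally Lipschitz, then $\zeta u$ solves
\eqref{P} with the data $\bF^\zeta$ given by
\begin{equation}\label{prod}
\begin{aligned}
F_i^\zeta&=\zeta F_i-u\,a_{ij}D_j\zeta\qquad(1\le i\le d),\\
mF_0^\zeta&=m\zeta F_0-(F_i+a_{ij}D_ju)D_i\zeta+\mu^{-1}u\zeta_t .
\end{aligned}
\end{equation}

\subsection{Uniformly parabolic equations}
For a matrix $a$ on $\bR^{d+1}$ satisfying \eqref{ell}, write $a\in\cA(r_0,\gamma)$ if,
for each standard cylinder $C=(t-r^2,t)\times B_r(x)$ with $r<r_0$, there is a matrix
$\bar a(x_d)$ satisfying \eqref{ell} with $(|a-\bar a|)_C\le\gamma$. The following is a
special case of \cite[Theorem 2.2]{DK11}, rescaled from $r_0=1$.

\begin{theorem}[Dong--Kim]\label{DK}
Let $p\in(1,\infty)$. There are $\gamma,\Lambda_0,N>0$, depending only on $d,\nu,p$,
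such that the following holds. If $a\in\cA(r_0,\gamma)$,
$\Lambda\ge\Lambda_0r_0^{-2}$, the functions $u,Du,F,f$ are in
$L_p((-\infty,T)\times\bR^d)$, and
\[
u_t+\Lambda u-D_i(a_{ij}D_ju)=D_iF_i+f\quad\text{in }(-\infty,T)\times\bR^d,
\]
then
$\|Du\|_p+\sqrt\Lambda\|u\|_p\le N\big(\|F\|_p+\Lambda^{-1/2}\|f\|_p\big)$.
\end{theorem}

\begin{lemma}\label{bc}
For $p\ge2$, Theorem \ref{DK} remains true with $b(x_d)u_t+\Lambda c(z)u$ in place of
$u_t+\Lambda u$, where $b$ and $c$ are measurable with values in $[\nu,\nu^{-1}]$.
\end{lemma}

\begin{proof}
The bi-Lipschitz change of variable $y_d=\int_0^{x_d}b$ replaces $(b,c,a,F,f)$ by
$(1,c/b,JaJ/b,JF/b,f/b)$, where $J=\operatorname{diag}(1,\dots,1,b)$. Since $b$ depends
only on $x_d$, the new matrix is in $\cA(\nu r_0,N\gamma)$, with an ellipticity
constant depending only on $\nu$. So we may assume that $b=1$. Testing with
$|u|^{p-2}u$, by means of Steklov averages, and using Young's inequality, we get
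\[
\Lambda\|u\|_p^p\le N\int\big(|F|^2+\Lambda^{-1}f^2\big)|u|^{p-2}\,dz .
\]
Hence $\sqrt\Lambda\|u\|_p\le N(\|F\|_p+\Lambda^{-1/2}\|f\|_p)$. Now apply Theorem
\ref{DK} with $f+\Lambda(1-c)u$ in place of $f$.
\end{proof}

\subsection{Estimates on dyadic strips}

\begin{proposition}\label{interior}
Let $p\ge2$. There are $\delta,\lambda_0>0$, depending only on $d,\nu,\alpha,p$, such
that under Assumption \ref{osc} $(\rho_0,\delta)$ and for
$\lambda\ge\lambda_0\rho_0^{\alpha-2}$, every solution $u\in X_p(\Omega_T)$ of \eqref{P}
with $\bF\in L_p(\Omega_T)$ satisfies
\[
\|\cD u\|_p\le N\big(\|\bF\|_p+\|u/x_d\|_p\big).
\]
\end{proposition}

\begin{proof}
Let $R>0$, $S_R=\{R/2<x_d<2R\}$, and $\zeta=\zeta_0(x_d/R)$, where
$\zeta_0\in C_0^\infty((1/2,2))$ equals $1$ on $[2/3,4/3]$. Let $K\ge1$. Add
$K^2R^{-2}\zeta u$ to both sides of the equation for $\zeta u$, and use $R^\alpha t$ as
the time variable. The resulting equation has the form in Lemma \ref{bc}, with
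$\nu^2/4$ in place of $\nu$ and
\[
\Lambda=K^2R^{-2}+\lambda R^{-\alpha},\qquad b=R^\alpha/\mu,\qquad
\Lambda c=K^2R^{-2}+\lambda c_0/\mu\quad\text{in }S_R .
\]
Outside $S_R$, where $\zeta u=0$, we take $a=I$ and $b=c=1$.

This matrix is in $\cA(r_0,N\delta)$ with
$r_0=\frac14R^{\alpha/2}\min\{R,\rho_0\}^{1-\alpha/2}$. To see this, take a standard
cylinder of radius $r<r_0$ that meets $S_R$. In the original variables it is
$(t-r^2R^{-\alpha},t)\times B_r(x)$ with $R/4<x_d<9R/4$. Define $\rho$ by
$\rho^{1-\alpha/2}=4rR^{-\alpha/2}$. Then $\rho<\min\{R,\rho_0\}$ and
$r\le r(\rho,x_d)\le9r$. So $Q^+_\rho(t,x)$ contains the cylinder and has comparable
measure. We use its matrix $\bar a$ in $S_R$, and $I$ elsewhere.

Since $r_0^{-2}\le16(R^{-2}+\rho_0^{\alpha-2}R^{-\alpha})$, Lemma \ref{bc} applies if
$\delta$ is small and $K^2,\lambda_0\ge16\Lambda_0$. In $S_R$ we have
$\sqrt\Lambda\ge K/R$ and $m\le N\sqrt\Lambda$. Therefore, by \eqref{prod},
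\[
\|\cD(\zeta u)\|_p\le
N\big\||\bF|+K|u|/x_d+K^{-1}|Du|\big\|_{L_p(\Omega_T\cap S_R)},
\]
with $N$ independent of $K$. Sum the $p$-th powers over $R=2^k$, $k\in\bZ$, and fix $K$
so large that the last term is absorbed.
\end{proof}

\section{The estimate of \texorpdfstring{$u/x_d$}{u/xd}}\label{s4}

This section is devoted to the following proposition.

\begin{proposition}\label{zero}
Let $p\ge2$ and $\ep\in(0,1)$. There are $\delta,\lambda_0>0$, depending only on
$d,\nu,\alpha,p,\ep$, such that under Assumption \ref{osc} $(\rho_0,\delta)$ and for
$\lambda\ge\lambda_0\rho_0^{\alpha-2}$, every solution $u\in X_p(\Omega_T)$ of \eqref{P}
with $\bF\in L_p(\Omega_T)$ satisfies
\[
\|u/x_d\|_p\le N\big(\|\bF\|_p+\ep\|\cD u\|_p\big),
\]
where $N$ is independent of $\ep$.
\end{proposition}

\subsection{Solutions supported on finitely many scales}

\begin{lemma}\label{key}
Let $p\ge2$. There are $\delta_1,N>0$, depending only on $d,\nu,p$, with the following
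property. Let $\kappa\in(0,1)$ and $\lambda>0$, and suppose that Assumption \ref{osc}
$(\rho_0,\delta)$ holds with $\delta\le\delta_1\kappa^{d+2}$. Let $u\in X_p(\Omega_T)$
solve \eqref{P} with $\bF\in L_p(\Omega_T)$, and suppose that $u$ vanishes outside a
compact subset of $Q^+_\rho(z_0',0)\cap\{x_d>\kappa\rho\}$, where $\rho<\rho_0$. Then
$\|u/x_d\|_p\le N\|\bF\|_p$.
\end{lemma}

\begin{proof}
Translate so that $z_0'=0$. Replacing $u$, $\mu$, and $\lambda$ by
$\rho^{-1}u(\rho^{2-\alpha}t,\rho x)$, $\rho^{-\alpha}\mu(\rho x_d)$, and
$\rho^{2-\alpha}\lambda$, we may assume that $\rho=1$. Let $\bar a$ be the matrix that
Assumption \ref{osc} assigns to $Q=Q_1^+(0)$, and put
\[
h(x_d)=\int_0^{x_d}\frac{ds}{\bar a_{dd}(s)},\qquad v=\frac uh,\qquad
\varphi=h|v|^{p-2}v .
\]
Note that $\nu x_d\le h\le x_d/\nu$. Since $h$ and $\mu$ do not depend on $t$, testing
\eqref{P} with $\varphi$, by means of Steklov averages, gives for a.e. $s<T$
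\begin{equation}\label{test}
\begin{split}
\frac1p\int_{\bR^d_+}\frac{h^2}{\mu}|v(s,x)|^p\,dx
&+\int_{\Omega_s}\Big(\lambda c_0\frac{h^2}{\mu}|v|^p+a_{ij}D_juD_i\varphi\Big)dz\\
&=\int_{\Omega_s}(mF_0\varphi-F_iD_i\varphi)\,dz .
\end{split}
\end{equation}
From $Du=hDv+h'v\,e_d$ and $D\varphi=|v|^{p-2}\big((p-1)hDv+h'v\,e_d\big)$ we get
\[
a_{ij}D_juD_i\varphi=(p-1)h^2|v|^{p-2}a_{ij}D_ivD_jv+\cR[a],
\]
where
\[
\cR[a]=\frac{hh'}{p}\big(a_{dj}+(p-1)a_{jd}\big)D_j|v|^p+a_{dd}(h')^2|v|^p .
\]
In $\cR[\bar a]$, the terms with $j<d$ are derivatives with respect to $x'$. Because
$\bar a_{dd}h'=1$, the other terms add up to $D_d(h|v|^p)$. Hence
$\int\cR[\bar a]\,dx=0$, which is \eqref{idea}, and in \eqref{test} we may replace
$\cR[a]$ by $\cR[a-\bar a]$.

Let $H=x_d(|Dv|+m|v|)$. Then
\[
|\cD\varphi|\le N|v|^{p-2}H,\qquad |\cR[a-\bar a]|\le N|a-\bar a|\,|v|^{p-1}H .
\]
Moreover, $H^2\le3(x_d^2|Dv|^2+v^2+\lambda x_d^{2-\alpha}v^2)$. The identity
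$\int|v|^p\,dx=-\int x_dD_d|v|^p\,dx$ and the Cauchy--Schwarz inequality give Hardy's
inequality
\[
\int_{\bR^d_+}|v|^p\,dx\le p^2\int_{\bR^d_+}x_d^2|v|^{p-2}|Dv|^2\,dx .
\]
So \eqref{test} implies that
\begin{align*}
E&:=\operatorname*{ess\,sup}_{s<T}\int_{\bR^d_+}x_d^{2-\alpha}|v(s,x)|^p\,dx
+\int_{\Omega_T}|v|^{p-2}H^2\,dz\\
&\le N\int_{\Omega_T}\big(|\bF|+|a-\bar a||v|\big)|v|^{p-2}H\,dz<\infty .
\end{align*}
By the Cauchy--Schwarz and H\"older inequalities,
\begin{equation}\label{E}
E\le N\|\bF\|_p^2\|v\|_p^{p-2}+N\int_{\Omega_T}|a-\bar a|^2|v|^p\,dz .
\end{equation}

It remains to absorb the last term. The function $V=|v|^{p/2}$ vanishes for
$x_d<\kappa$. Hence the standard parabolic Sobolev inequality yields
\[
\|V\|_{2(d+2)/d}^2\le
N\Big(\operatorname*{ess\,sup}_{s<T}\|V(s,\cdot)\|_{L_2(\bR^d_+)}^2+\|DV\|_2^2\Big)
\le N\kappa^{-2}E .
\]
Since $a-\bar a$ is bounded, the integral in \eqref{E} is at most
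\[
\|a-\bar a\|_{L_{d+2}(Q)}^2\|V\|^2_{2(d+2)/d}
\le N\delta^{2/(d+2)}\kappa^{-2}E\le N\delta_1^{2/(d+2)}E .
\]
For small $\delta_1$ we conclude that
$\|v\|_p^p\le E\le N\|\bF\|_p^2\|v\|_p^{p-2}$, which proves the lemma.
\end{proof}

\subsection{Logarithmic cutoffs and proof of Proposition \ref{zero}}

\begin{proof}[Proof of Proposition \ref{zero}]
Let $\kappa=e^{-2/\ep}$, $\delta=\delta_1\kappa^{d+2}$, and
$\lambda_0=\ep^{-2}\kappa^{\alpha-2}$. If $x_d\ge\kappa\rho_0$, then
\[
x_d^{-1}\le(\kappa\rho_0)^{\alpha/2-1}x_d^{-\alpha/2}\le\ep m .
\]
So only the region $\{x_d<\kappa\rho_0\}$ has to be considered.

Fix $\eta\in C_0^\infty\big((-1,0)\times\{|x'|<1/2\}\times(-2,-1)\big)$ with
$\int|\eta|^p=1$. For $z_0'=(t_0,x_0')\in\bR^d$ and $\rho\in(0,\rho_0)$, let
\[
\zeta(z)=\eta\Big(\frac{t-t_0}{\rho^{2-\alpha}},\ \frac{x'-x_0'}{\rho},\
\ep\log\frac{x_d}{\rho}\Big).
\]
On the support of $\zeta$ we have $\kappa<x_d/\rho<e^{-1/\ep}<1/2$. Thus $\zeta u$
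satisfies the support condition in Lemma \ref{key}, and
\[
x_d|D\zeta|+x_d^{2-\alpha}|\zeta_t|
\le N\big(\ep+e^{-1/\ep}+e^{-(2-\alpha)/\ep}\big)\le N\ep .
\]
In particular, $|D\zeta|\le N\ep m$ and $\mu^{-1}|\zeta_t|\le N\ep m^2$. By
\eqref{prod} and Lemma \ref{key},
\begin{equation}\label{piece}
\int_{\Omega_T}|\zeta|^p|u/x_d|^p\,dz
\le N\int_{\Omega_T}1_{\operatorname{supp}\zeta}\,\big(|\bF|+\ep|\cD u|\big)^p\,dz .
\end{equation}
Integrate \eqref{piece} over $\bR^d\times(0,\rho_0)$ with respect to
$\ep\rho^{-(d+2-\alpha)}\,dz_0'\,d\rho$. For fixed $z$, this measure is the Lebesgue
measure in the arguments of $\eta$. Hence the integral of
$1_{\operatorname{supp}\zeta}(z)$ is at most $|\operatorname{supp}\eta|$. If
$x_d<\kappa\rho_0$, the integral of $|\zeta(z)|^p$ equals $1$, because $\zeta(z)\ne0$
forces $\rho<x_d/\kappa<\rho_0$. The proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{weighted}}\label{s5}

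\subsection{The unweighted case}
Write $X_p=X_p(\Omega)$. This space is reflexive, since $\cD$ maps it isometrically onto
a closed subspace of $L_p(\Omega)^{d+1}$. By the Hahn--Banach theorem and the density of
$C_0^\infty(\Omega)$, the space $Y_p:=(X_{p'})^*$ consists of the distributions
$D_iF_i+mF_0$ with $\bF\in L_p(\Omega)$, normed by the least $\|\bF\|_p$. As
$\lambda\mu^{-1}\le Nm^2$, the operator $P-\mu^{-1}\partial_t$ is bounded from $X_p$ to
$Y_p$.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove existence for $T=\infty$, since we may extend $\bF$ by zero and
then restrict the solution.

\medskip
\noindent{\bf Case 1:} $p\ge2$.
Propositions \ref{interior} and \ref{zero}, with $\ep$ small, give \eqref{goal} for
every solution in $X_p(\Omega_T)$. This implies uniqueness. It also shows that $P$ is
bounded below as an operator from the Banach space
$\{u\in X_p:\mu^{-1}u_t\in Y_p\}$ to $Y_p$. The bound is uniform along the segment that
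joins $(a,c_0)$ to $(I,1)$. By the method of continuity, we only need to show that $P$
has dense range when $a=I$ and $c_0=1$.

Let $v\in X_{p'}=Y_p^*$ annihilate this range. Then
\[
D_d^2v=\mu^{-1}(\lambda v-v_t)-\Delta_{x'}v\quad\text{in }\Omega .
\]
To prove that $v=0$, we may first mollify $v$ in $z'$. Since $p'\le2$, Young's
convolution inequality and the equation then show that $x_d\mapsto v(\cdot,x_d)$ is
locally of class $W^2_{p'}$ with values in $L_2(\bR^d)$, and that
$\phi(x_d)=\|v(\cdot,x_d)\|_{L_2(\bR^d)}$ satisfies $\phi/x_d\in L_{p'}(0,\infty)$.
Moreover,
\[
\int_{\bR^d}vD_d^2v\,dz'=\int_{\bR^d}\big(\lambda\mu^{-1}v^2+|D_{x'}v|^2\big)\,dz'\ge0 .
\]
Together with the Cauchy--Schwarz inequality, this gives
$\big(\sqrt{\phi^2+\ep}\big)''\ge0$ for every $\ep>0$. So $\phi$ is convex. Since
$\phi/x_d\in L_{p'}$, we have $\phi(0+)=0$. Then $\phi/x_d$ is nonnegative,
nondecreasing, and in $L_{p'}(0,\infty)$, so it vanishes.

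\medskip
\noindent{\bf Case 2:} $p\in(1,2)$.
After reversing time, Case 1 applies with the exponent $p'$ to
\[
P^*v=\mu^{-1}(-v_t+\lambda c_0v)-D_i(a_{ji}D_jv).
\]
Hence, for $\varphi\in C_0^\infty(\Omega)$,
\[
\Big|\int_\Omega(mF_0\varphi-F_iD_i\varphi)\,dz\Big|
\le N\|\bF\|_p\|P^*\varphi\|_{Y_{p'}} .
\]
By the Hahn--Banach theorem, there is $u\in Y_{p'}^*=X_p$ satisfying \eqref{goal} such
that the integral equals $\langle P^*\varphi,u\rangle$ for all $\varphi$. This is
\eqref{P}.

For uniqueness, let $u\in X_p(\Omega_T)$ satisfy $Pu=0$, and extend $u$ by zero for
$t>T$. Take $\psi\in C_0^\infty(\Omega_S)$ with $S<T$, and let $v\in X_{p'}$ solve
$P^*v=\psi$. The uniqueness in Case 1 gives $v=0$ for $t>S$. Let $u^\ep$ and $v^\ep$ be
the mollifications in $t$ with an even kernel. For small $\ep$, we may test the equation
for $u$ with $v^\ep$, and the equation for $v$ with $u^\ep$. This follows from the density
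of $C_0^\infty(\Omega)$ and the bound $\mu^{-1}\le N\lambda^{-1}m^2$. The two terms with
time derivatives, $-\int\mu^{-1}u\,v^\ep_t$ and $\int\mu^{-1}v\,u^\ep_t$, are equal.
Subtracting and letting $\ep\to0$, we obtain $\int u\psi\,dz=0$. Thus $u=0$, and the
proof is complete.
\end{proof}

\subsection{The weighted case}
We deduce Theorem \ref{weighted} from Theorem \ref{main} through a reverse H\"older
inequality. For distinct points of $\overline\Omega$, let
\[
\varrho\big((t,x),(s,y)\big)=\max\Big\{|t-s|^{1/2},\
\frac{|x-y|}{(x_d+y_d+|x-y|)^{\alpha/2}}\Big\},
\]
where the quotient is $0$ if $x=y$. This defines a metric. Indeed, the quotient increases
if $|x-y|$ is replaced by $|x-\xi|+|\xi-y|$, and the new denominator dominates those for
the pairs $(x,\xi)$ and $(\xi,y)$. Let $\cB_\tau(z)$ be the balls of $\varrho$, let $k\cB$
denote a concentric dilate, and let $\cM$ be the corresponding maximal operator. Put
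\[
C_\tau(z)=(t-\tau^2,t+\tau^2)\times B^+_{r(\rho,x_d)}(x),\qquad\tau=\rho^{1-\alpha/2}.
\]
The ratio of $x_d+y_d+|x-y|$ to $\max\{x_d,|x-y|\}$ lies in $[1,4]$, and therefore
\[
\cB_{\tau/4}(z)\cap\Omega\subset C_\tau(z)\subset\cB_\tau(z).
\]
So the Lebesgue measure is doubling, and each ball lies, up to a null set, in a cylinder
$Q^+_\rho$ of comparable measure. In particular, $w$ is an $A_p$ weight with respect to
the balls.

Recall that $w\in RH_s$ if $(w^s)_\cB^{1/s}\le N(w)_\cB$ for all balls. By the open
property and the reverse H\"older inequality for $A_p$ weights (see, for instance,
\cite{HPR}, and note that $w\,dz$ is doubling), there are $1<p_0<p<q<\infty$ such that
\begin{equation}\label{wclass}
w\in A_{p/p_0}\cap RH_{(q/p)'} .
\end{equation}
The exponents and the constants depend only on $d,\alpha,p,M$. We use the following
weighted form of a theorem of Shen, taken from \cite[Theorem 3.14 and Section 5]{AM}.

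\begin{theorem}[Auscher--Martell]\label{AM}
Let $1\le p_0<p<q<\infty$, and let $\cS$ be a bounded sublinear operator on $L_{p_0}$ of a
space of homogeneous type. Suppose that
\[
(|\cS f|^q)_\cB^{1/q}\le N_0(|\cS f|^{p_0})_{2\cB}^{1/p_0}
\]
for every ball $\cB$ and every bounded $f$ with compact support outside $3\cB$. If $w$
satisfies \eqref{wclass}, then $\|\cS f\|_{L_p(w)}\le N\|f\|_{L_p(w)}$ for all bounded $f$
with compact support. Here $N$ depends only on the exponents, $N_0$, the norm of $\cS$,
and the constants of the space and of \eqref{wclass}.
\end{theorem}

From now on $N$ may depend on $M$. We fix $\delta$ and $\lambda_0$ so that Theorem
\ref{main} holds for both $p_0$ and $q$, and we assume its hypotheses. For
$\cB=\cB_\tau(z_0)$, let $\zeta_\cB=\min\{1,(3-2\varrho(\cdot,z_0)/\tau)_+\}$. This function
equals $1$ on $\cB$, is supported in $2\cB$, and satisfies
$|D\zeta_\cB|\le2\tau^{-1}x_d^{-\alpha/2}$ and $|\partial_t\zeta_\cB|\le\tau^{-2}$.

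\begin{lemma}\label{cacc}
Let $\beta\in\{p_0,q\}$, $K\ge1$, and $\cB=\cB_\tau(z_0)$. If $Pu=mF_0$ in
$2\cB\cap\Omega_T$ and $\zeta_\cB u\in X_\beta(\Omega_T)$, then
\[
\|\cD u\|_{L_\beta(\cB\cap\Omega_T)}\le
N\big\||F_0|+K^{-1}|Du|+K\tau^{-1}x_d^{-\alpha/2}|u|\big\|_{L_\beta(2\cB\cap\Omega_T)} .
\]
\end{lemma}

\begin{proof}
Add $K^2\tau^{-2}\mu^{-1}\zeta_\cB u$ to both sides of the equation for $\zeta_\cB u$.
This replaces $\lambda$ by $\lambda+K^2\tau^{-2}$, $c_0$ by another function satisfying
\eqref{cmu}, and $m$ by a function that is at least
$\max\{m,K\tau^{-1}x_d^{-\alpha/2}\}$. Now use \eqref{prod} and \eqref{goal}.
\end{proof}

\begin{lemma}\label{RH}
If $u\in X_q$ and $Pu=0$ in $2\cB\cap\Omega$, then $U=|\cD u|$ satisfies
$(U^q)_\cB^{1/q}\le N(U)_{2\cB}$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.}
Let $s_*(z)=(2x_d^{\alpha/2}m(x_d))^{-1}$, with $s_*=0$ on $\{x_d=0\}$. Suppose that
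$0<s\le s_*(z)$ and $Pu=0$ in $C=C_s(z)$. The radius of $C$ is
$r=sx_d^{\alpha/2}\le1/(2m(x_d))\le x_d/2$. So on $C$ the last coordinate, $m$, and $s_*$
stay within a factor $2$ of their values at $z$.

We use the usual proof of the parabolic Poincar\'e inequality. Let $\chi\ge0$ be a standard
bump function on $B_r(x)$, and let $\bar u(t)$ be the mean of $u(t,\cdot)$ with respect to
$\chi\mu^{-1}\,dy$. The equation gives
\[
|\bar u'(t)|\le Nx_d^\alpha\fint_{B_r(x)}\big(r^{-1}|Du|+m^2|u|\big)\,dy
\le Nrs^{-2}\fint_{B_r(x)}U\,dy .
\]
With Poincar\'e's inequality in the space variables, we obtain
\begin{equation}\label{poin}
(|u-(u)_C|)_C\le Nsx_d^{\alpha/2}(U)_C .
\end{equation}
Summing \eqref{poin} over the cylinders $C_{2^{-k}s}(z)$, $k\ge0$, gives for a.e. $z$
\begin{equation}\label{chain}
x_d^{-\alpha/2}|u(z)-(u)_{C_s(z)}|\le NI_{2s}(z),\qquad
I_s(z):=\int_0^s(U)_{\cB_\sigma(z)}\,d\sigma .
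\end{equation}

\medskip
\noindent{\bf Step 2.}
Assume for now that $Pu=0$ in $16\cB\cap\Omega$, where $\cB=\cB_\tau(z_0)$. We claim that,
for some constant $c$,
\begin{equation}\label{claim}
m|c|+\tau^{-1}x_d^{-\alpha/2}|u-c|\le N\tau^{-1}I_{2\tau}+N(U)_{16\cB}
\quad\text{a.e. in }2\cB .
\end{equation}
Let $z\in2\cB$. If $s_*(z_0)\ge16\tau$, take $c=(u)_{C_{16\tau}(z_0)}$. Then
$s_*(z)\ge\tau$ and $C_\tau(z)\subset C_{16\tau}(z_0)$. So \eqref{claim} follows from
\eqref{chain} with $s=\tau$ and from \eqref{poin} on $C_{16\tau}(z_0)$.

If $s_*(z_0)<16\tau$, take $c=0$. Then $s_*(z)<32\tau$, since otherwise
$z_0\in C_{8\tau}(z)$ would give $s_*(z_0)\ge16\tau$. Now \eqref{claim} follows from
\eqref{chain} with $s=s_*(z)/32$, because
$x_d^{-\alpha/2}(|u|)_{C_s(z)}\le Ns(U)_{C_s(z)}\le NI_{2s}(z)$.

For $K\ge1$, splitting the integral at $\sigma=K^{-2}\tau$ gives
\[
\tau^{-1}I_{2\tau}\le K^{-2}\cM(U1_{3\cB})+N(K)(U)_{16\cB}\quad\text{in }2\cB .
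\]
We have $P(u-c)=mF_0$ with $|F_0|\le Nm|c|$. Also $\zeta_\cB(u-c)\in X_q$, because $c=0$
unless $2\cB$ is at a positive distance from the boundary. Lemma \ref{cacc}, \eqref{claim},
and the boundedness of $\cM$ on $L_q$ yield
\begin{equation}\label{almost}
(U^q)_\cB^{1/q}\le NK^{-1}(U^q)_{3\cB}^{1/q}+N(K)(U)_{16\cB}.
\end{equation}

\medskip
\noindent{\bf Step 3.}
We finish with a standard absorption argument. Let $\cB=\cB_\tau(z_0)$ be as in the lemma.
For $z\in2\cB$, let $\cB^z$ be the ball with center $z$ and radius
$(2\tau-\varrho(z,z_0))/16$, so that $16\cB^z\subset2\cB$. The number
\[
A=\sup_{z\in2\cB}|\cB^z|\,(U^q)_{\cB^z}^{1/q}
\]
is finite, as $U\in L_q$. For $y\in3\cB^z$, the radii of $\cB^y$ and $\cB^z$ are
comparable. By doubling, $3\cB^z$ is covered by at most $N$ such balls $\cB^y$, each of
measure comparable to $|\cB^z|$. Hence \eqref{almost} gives
$A\le NK^{-1}A+N(K)\int_{2\cB}U\,dz$. Taking $K$ large, we get $A\le N\int_{2\cB}U\,dz$.
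Finally, $\cB$ is covered by at most $N$ balls $\cB^z$ with $z\in\cB$, and their radii are
at least $\tau/16$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
We begin with a uniqueness principle. Suppose that $Pu=0$ in $\Omega_T$, that
$\zeta_\cB u\in X_{p_0}(\Omega_T)$ for all $\cB$, and that for some $k$
\[
\Phi(\tau):=\big\||Du|+\sqrt\lambda x_d^{-\alpha/2}|u|\big\|_{L_{p_0}(\cB_\tau(0)\cap\Omega_T)}
=O(\tau^k)\quad\text{as }\tau\to\infty .
\]
Lemma \ref{cacc} with $K^2=\tau\sqrt\lambda$ gives $\Phi(\tau)\le2^{-k-1}\Phi(2\tau)$ for all
large $\tau$. Iterating, we find that $u=0$.

This principle applies to every $u\in\sW^1_p(\Omega_T,w)$ with $Pu=0$. Indeed, since
$w\in A_{p/p_0}$, H\"older's inequality gives
\[
\|f\|_{L_{p_0}(\cB)}\le N|\cB|^{1/p_0}\Big(\int_\cB w\,dz\Big)^{-1/p}\|f\|_{L_p(\cB,w)} .
\]
This implies the growth condition. Together with Hardy's inequality for the smooth
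approximations of $u$, multiplied by $\zeta_\cB$, it also gives
$\zeta_\cB u\in X_{p_0}(\Omega_T)$. Uniqueness is proved.

For existence, we may take $T=\infty$. Given $\bF\in L_{p_0}(\Omega)$, let $u\in X_{p_0}$
solve \eqref{P}, and put $\cS\bF=|\cD u|$. By Theorem \ref{main}, $\cS$ is sublinear and
bounded on $L_{p_0}$. If $\bF$ is bounded with compact support, then there is also a
solution in $X_q$, and it equals $u$ by the uniqueness principle. Thus Lemma \ref{RH} allows
us to apply Theorem \ref{AM} to each component of $\bF$, and we obtain
\begin{equation}\label{west}
\|\cD u\|_{L_p(\Omega,w)}\le N\|\bF\|_{L_p(\Omega,w)} .
\end{equation}
Such $\bF$ are dense in $L_p(\Omega,w)$. So for every $\bF\in L_p(\Omega,w)$ there is a
solution of \eqref{P} satisfying \eqref{west}, and hence the weighted form of \eqref{est}.

It remains to check that $u\in\sW^1_p(\Omega,w)$. Since $u/x_d\in L_p(\Omega,w)$, the
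cutoffs in Subsection \ref{reform} reduce this to the case where $u$ has compact support in
$\Omega$. In that case the parabolic mollifications of $u$ and $Du$ converge a.e., and they
are dominated by a multiple of $\cM(|u|+|Du|)\in L_p(\Omega,w)$. So they converge in
$L_p(\Omega,w)$. The equation then shows that $u\in\sH^1_p(\Omega,w)$.
\end{proof}

\end{document}
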